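\documentclass[12pt]{iopart}
\usepackage{iopams}

\begin{document}

\title{Area spectra of the rotating BTZ black hole from modular invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semiclassical arguments based on quasinormal modes predict that the outer and inner horizon areas of the rotating BTZ black hole are equally spaced. We examine this prediction in the quantum theory, where a black hole is a Virasoro primary in a unitary, modular invariant spectrum with central charge $c>1$. We prove that neither area can be equally spaced, and that the gaps of the outer area are asymptotically at most $\pi\hbar l/r_+$. We then determine the largest possible spacing for spectra with a twist gap and subexponentially many states beyond extremality. For the black holes with $r_-\le\theta r_+$, $0<\theta<1$, it is $\pi\hbar l/[(1+\theta)r_+]$. The bound comes from a modular transformation which relates these black holes to near-extremal ones. It is sharp: for every $c>1$ and every smaller coefficient we construct an exactly modular invariant spectrum with positive integer multiplicities, in which all but an exponentially small fraction of these black holes lie on levels $A_n\propto\sqrt n$.
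\end{abstract}

\maketitle

\section{Introduction}

The horizon area is one of the few observables of a black hole for which a definite quantum spectrum has been proposed, so it offers a test of any quantum theory of gravity. Bekenstein \cite{be} argued from its adiabatic invariance that
\begin{equation}
A_n=\gamma\,n\,\hbar~,\qquad n=0,1,2,\ldots~,
\end{equation}
with a constant $\gamma$. Hod \cite{hod} proposed to read $\gamma$ from the highly damped quasinormal modes, and Kunstatter \cite{kun} recast the proposal as a Bohr-Sommerfeld rule for $\int dM/\omega$. Later, Maggiore \cite{magi} took for $\omega$ the difference between neighboring overtones.

Kwon and Nam \cite{kn} extended this method to the rotating BTZ black hole \cite{btz}, with horizons $r_\pm$ and AdS radius $l$. In the units $8G=1$, which we also use, its quasinormal modes give two transition frequencies, $\omega_{Rc}=2(r_++r_-)/l^2$ and $\omega_{Lc}=2(r_+-r_-)/l^2$. Quantizing the two action variables, they obtained
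\begin{equation}\label{kn}
A_{out}=\pi\hbar\,(n_R+n_L)~,\qquad A_{in}=\pi\hbar\,(n_R-n_L)~,
\end{equation}
with large integers $n_R\ge n_L$. Other semiclassical arguments also gave an equally spaced outer area \cite{later}. However, it has been objected that equal spacing does not follow from the correspondence principle \cite{khr}, and that some integer rules for the two areas conflict with the quantization of charge and spin \cite{vis}.

In three dimensions the question can be posed without semiclassical assumptions. The states form representations of two Virasoro algebras \cite{bh}, the partition function is modular invariant, and the areas are functions of the weights of a primary \cite{mv,area}. Tauberian methods bound the gaps between the energies of primaries \cite{mz,mp}. In particular, Mukhametzhanov and Pal \cite{mp} showed that the gaps in $h+\bar h$ at fixed spin are asymptotically at most $2$. Applied to spin zero, this already conflicts with (\ref{kn}), since it implies $\triangle A_{out}\le2\pi\hbar l/r_+$ asymptotically. Pal, Qiao and van Rees \cite{pqr} proved that, with a twist gap, the energy gaps tend to zero near extremality. More recently, Chang, Liu and Ma \cite{clm} and Hellerman and Xu \cite{hx} constructed modular invariant spectra with positive integer multiplicities. These works do not determine how widely the area levels can be spaced. That is a question about all spins at once, because black holes of different energy and spin have to share the same area.

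In this work we will find the optimal law which replaces (\ref{kn}). Throughout, $r_+\to\infty$ at fixed $c$, which is the limit of large quantum numbers. First we show that in every spectrum the two areas become uniformly distributed, and that $\triangle A_{out}\le\pi\hbar l/r_+$ asymptotically. Our main result concerns spectra close to pure gravity. For the black holes with $r_-\le\theta r_+$, the supremum of the possible spacings is
\begin{equation}\label{main}
\triangle A_{out}=\frac{\pi\hbar\,l}{(1+\theta)\,r_+}~.
\end{equation}
The precise statements are (\ref{res1}), (\ref{res2}) and (\ref{res3}).

\section{Black hole as a primary state and its modular transformation}

We write the central charge and the weights of a primary as
\begin{equation}
c=1+6Q^2~,\qquad h=\frac{Q^2}4+P^2~,\qquad\bar h=\frac{Q^2}4+\bar P^2~,
\end{equation}
where $Q>0$ and each momentum lies in $[0,\infty)$ or in $i(0,Q/2]$. We put
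\begin{equation}
X=(a,u)=(P+\bar P,\,P-\bar P)~,\qquad j=h-\bar h=au~.
\end{equation}
A primary with both momenta real is called a {\it black hole}, and any other primary is called {\it subthreshold}. We set $Q^2=2l/\hbar$, which is the Brown-Henneaux relation up to the one-loop shift $c\to c-1$. The BTZ formulas for the mass and spin then give $r_+=la/Q$ and $r_-=l|u|/Q$, so that
\begin{equation}\label{dict}
A_{out}=\pi\hbar Q\,a~,\qquad A_{in}=\pi\hbar Q\,|u|~,\qquad S=2\pi Q\,a~.
\end{equation}
We take (\ref{dict}) as the definition of the areas. Descendants are boundary gravitons and leave the horizons unchanged. The numbers $n_R$ and $n_L$ of (\ref{kn}) are the larger and the smaller of $QP$ and $Q\bar P$.

By a {\it spectrum} we mean a list of primaries with $h,\bar h\ge0$, integer spins, positive integer multiplicities and a unique vacuum, whose partition function $Z$ converges and is modular invariant. Every unitary compact CFT with $c>1$ provides one. With $\tau=\tau_1+iy$, the function
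\begin{equation}\label{Z}
{\cal Z}=\sqrt y\,|\eta(\tau)|^2Z=\sqrt y\,\sum d\;e^{-\pi y(a^2+u^2)+2\pi i\tau_1au}
\end{equation}
is modular invariant. Here $d$ is a signed multiplicity. Each vanishing weight brings a null term of opposite sign, with momentum $P_1=\sqrt{1-Q^2/4}$. All momenta have imaginary part at most $Q/2$, and only finitely many terms have two imaginary momenta. In every term which is not a black hole, one momentum is bounded.

Next we define the area levels. Fix $0<\theta<1$, and call the set of black holes with $r_-\le\theta r_+$ the {\it sector}. An increasing sequence $a_n\to\infty$ is a {\it level sequence} if, for some $t>0$,
\begin{equation}\label{level}
\#\,\{\mbox{black holes in the sector with } a\le R,~a\notin\{a_n\}\}=O\big(e^{(2\pi Q-t)R}\big)~.
\end{equation}
The exact set of outer areas is one example. The definition also allows an exponentially small fraction of the states to lie between the levels. From now on $C$ and $t$ denote positive constants which may change from line to line.

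For a function $F$ on $\mathbb C^2$ we sum over both signs of both momenta,
\begin{equation}
\langle F\rangle=\sum d\,\big[F(a,u)+F(-a,-u)+F(u,a)+F(-u,-a)\big]~,
\end{equation}
and we refer to the arguments of $F$ as {\it points}. For $y\le1$, the relation ${\cal Z}(iy)={\cal Z}(i/y)$ shows that the sum of $e^{-\pi y(a^2+u^2)}$ over primaries is at most $Cy^{-3}e^{\pi Q^2/y}$. Taking $y=Q/R$, we find at most $C(1+R)^3e^{2\pi QR}$ points with $|{\rm Re}\,X|\le R$. Summing over shells around $k\in\mathbb R^2$ gives, for any fixed $t$,
\begin{equation}\label{growth}
\sum_{\rm points}|d|\;e^{-t|{\rm Re}X-k|^2}\le C\,(1+|k|)^3\,e^{2\pi Q|k|}~.
\end{equation}

By a Gaussian we mean the exponential of a complex quadratic polynomial whose quadratic part has negative definite real part. Let $\hat F(Y)=\int F(X)e^{-2\pi iX\cdot Y}d^2X$. For every Gaussian we have
\begin{equation}\label{cross}
\langle F\rangle=\langle\hat F\rangle~,\qquad\langle e^{\pm2\pi iau}F\rangle=\langle F\rangle~.
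\end{equation}
The second relation holds because the spins are integers. For $F=e^{-2\pi z_1P^2-2\pi z_2\bar P^2}$ with $z_1=z_2^*=-i\tau$, the first is the invariance under $\tau\to-1/\tau$, and it extends analytically to independent $z_1$ and $z_2$. Differentiating at $z_1=z_2=1$, we obtain it for $e^{-\pi(a^2+u^2)}$ times any polynomial which is even in $P$ and in $\bar P$. The other monomials give zero on both sides. Finally, both sides are holomorphic in the coefficients of a general Gaussian by (\ref{growth}), and we have just matched all their derivatives at one point.

We will probe the spectrum with the wave packets
\begin{equation}\label{packet}
F(X)=e^{-2\pi Qa}\,e^{2\pi i\kappa(a-\alpha)}\,g(X-X_0)~,\qquad X_0=(\alpha,\beta)~.
\end{equation}
Here $g(x,v)$ is a fixed Gaussian, $\alpha\to\infty$, and the real numbers $\beta$ and $\kappa$ obey $|\beta|\le\alpha$ and $|\kappa|\le2\alpha$. A quantity is {\it negligible} if it is $O(e^{-t\alpha})$ uniformly in $\beta$ and $\kappa$, and $\simeq$ means equality up to such a quantity. The Fourier transform is
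\begin{equation}\label{hat}
\hat F(Y)=e^{-2\pi Q\alpha-2\pi iY\cdot X_0}\;\hat g(Y_1-\kappa-iQ,\,Y_2)~.
\end{equation}
At a point $Y$ with signed momenta $P'$ and $\bar P'$ it satisfies
\begin{eqnarray}
|\hat F(Y)|\le C\,e^{-2\pi Q\alpha+2\pi E}\,e^{-t|{\rm Re}Y-(\kappa,0)|^2}~,\nonumber\\
E=(\alpha+\beta)\,{\rm Im}P'+(\alpha-\beta)\,{\rm Im}\bar P'~.\label{E}
\end{eqnarray}

Fix $\epsilon>0$ and suppose that $|\kappa|\le(1-\epsilon)\alpha$. The real points have $E=0$, and their total contribution is negligible by (\ref{growth}). A non-real point has ${\rm Re}\,Y$ on one of the two diagonals, at distance at least $|\kappa|/\sqrt2$ from $(\kappa,0)$. By (\ref{growth}) again, the last factor in the bound on $\hat F$ therefore has a bounded sum over the non-real points. Hence {\it for $|\kappa|\le(1-\epsilon)\alpha$, the points with $E\le(Q-t)\alpha$ are negligible in $\langle\hat F\rangle$}.

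Now let the packet be away from extremality, $|\beta|\le(1-\epsilon)\alpha$. Then the only point which survives is the vacuum point $P'=\bar P'=iQ/2$, and it contributes $\hat g(-\kappa,0)$. In the direct sum $\langle F\rangle$, every point other than the point $(a,u)$ of a black hole has its real part at distance at least $t\alpha$ from $X_0$. Such points contribute $e^{O(\alpha)-t\alpha^2}$, for all $|\kappa|\le2\alpha$. So $\langle F\rangle\simeq\sum_{BH}F$, and we obtain
\begin{equation}\label{bulk}
\sum_{BH}F\simeq\int e^{2\pi i\kappa x}g(x,v)\,dx\,dv\qquad{\rm for}\quad|\beta|,|\kappa|\le(1-\epsilon)\alpha~.
\end{equation}

\section{Area spectra of the BTZ black hole in a general theory}

First we apply (\ref{bulk}) to an arbitrary spectrum, following the Tauberian method of \cite{mz,mp}. Take $g=e^{-\pi(x^2+v^2)+2\pi i\kappa'v}$ with any fixed real $\kappa'$. Then (\ref{bulk}) says that the Fourier transform of the positive measure $\sum_{BH}e^{-S}e^{-\pi|X-X_0|^2}\delta_{X-X_0}$ tends to $e^{-\pi(\kappa^2+\kappa'^2)}$. By L\'evy's continuity theorem, the measure tends weakly to $e^{-\pi(x^2+v^2)}dx\,dv$. Thus for every fixed rectangle $D$,
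\begin{equation}\label{unif}
\sum_{BH,\;X\in X_0+D}e^{-S}\;\longrightarrow\;{\rm area}(D)~,
\end{equation}
uniformly for $|\beta|\le(1-\epsilon)\alpha$. So the black holes fill the space between any equally spaced parallel lines in the $(a,u)$ plane, and they show no preference for the lines. Keeping $\beta$ fixed, we also see that every interval of inner areas is occupied.

To reach finer scales we use Selberg's functions \cite{vaaler}. For any $L,B>0$ there are continuous integrable functions $\phi_-\le{\bf 1}_{[0,L]}\le\phi_+$, with Fourier transforms supported in $[-B,B]$ and with $\int\phi_\pm=L\pm1/B$. For $B=1-\epsilon$, the function $\phi_\pm(\alpha(a-\alpha))$ is a superposition of the waves $e^{2\pi i\kappa(a-\alpha)}$ with $|\kappa|\le(1-\epsilon)\alpha$, and its total weight is bounded. We superpose (\ref{bulk}) accordingly, with $g=e^{-\pi(x^2+v^2)}$ and $\beta=0$. Since $\epsilon$ is arbitrary,
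\begin{equation}\label{selb}
L-1-o(1)\le\alpha\!\!\sum_{BH,\;\alpha\le a\le\alpha+L/\alpha}\!\!e^{-S}e^{-\pi u^2}\le L+1+o(1)~.
\end{equation}
The black holes outside the sector are negligible in this sum by (\ref{growth}). Those inside it but off the levels are negligible by (\ref{level}). For $L>1$ and large $\alpha$, the window must therefore contain a level.

We have found that {\it in every spectrum none of $A_{out}$, $A_{in}$ and $A_{out}\pm A_{in}$ is equally spaced, the values of $A_{in}$ are dense in $[0,\infty)$, and every level sequence satisfies}
\begin{equation}\label{res1}
\limsup_{n\to\infty}\;a_n(a_{n+1}-a_n)\le1~.
\end{equation}
By (\ref{dict}) this is $\triangle A_{out}\le\pi\hbar l/r_+$. It is half of the bound which follows from \cite{mp}, and it needs no twist gap.

\section{Area spectrum of the rotating BTZ black hole near pure gravity}

Now we consider the effect of rotation. We call a spectrum {\it nearly pure} if it has two properties. The first is a twist gap, which means that $h$ and $\bar h$ are bounded away from zero on all primaries except the vacuum. The second is that the number of subthreshold primaries with $|j|\le R^2$ is $e^{o(R)}$. Pure gravity has no subthreshold primary besides the vacuum, and the spectra constructed in \cite{clm,hx} are nearly pure.

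Suppose that a nearly pure spectrum has a level sequence with
\begin{equation}\label{sep}
a_n(a_{n+1}-a_n)\ge1/\lambda\quad\mbox{for all large }n~,\qquad\lambda<1+\theta~.
\end{equation}
We will show that the near-extremal black holes would then have a negative total weight. Choose $0<\epsilon\le\theta/2$ with $\lambda(1+\epsilon)<1+\theta-2\epsilon$. Let $\alpha=a_m$ be a large level, and put
\begin{equation}
B=\frac{1+\theta-2\epsilon}2\,\alpha\le(1-\epsilon)\alpha~.
\end{equation}
In the rest of this section $n$ runs over the $O(\alpha^2)$ levels with $|a_n-\alpha|\le\epsilon\alpha/2$. By (\ref{sep}) they are separated by at least $(1+t)/(2B)$.

For points with such a separation, Ingham's inequality \cite{ingham} states that
\begin{equation}
\int_{-B}^B\Big|\sum_nc_ne^{2\pi i\kappa a_n}\Big|^2d\kappa\ge t'B\sum_n|c_n|^2~,
\end{equation}
where $t'>0$ depends only on $t$. The dual basis of these exponentials thus has $L^2$ norms at most $(t'B)^{-1/2}$. By the Cauchy-Schwarz inequality it gives functions
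\begin{equation}\label{phi}
\varphi_n(a)=\int_{-B}^Bw_n(\kappa)\,e^{2\pi i\kappa(a-\alpha)}d\kappa~,\qquad\varphi_n(a_{n'})=\delta_{nn'}~,\qquad\int|w_n|\le C~.
\end{equation}

\medskip\noindent{\it Packets inside the sector.}
Consider a packet $F$ with $|\beta|\le(\theta-\epsilon)\alpha$, with any $|\kappa|\le2\alpha$, and with a profile which satisfies
\begin{equation}\label{marg}
\int g(x,v)\,dv=e^{-\pi x^2}~.
\end{equation}
In $\sum_{BH}F$ we replace $e^{2\pi i\kappa(a-\alpha)}$ by $\sum_ne^{2\pi i\kappa(a_n-\alpha)}\varphi_n(a)$, which is $O(\alpha^2)$ and has the same values on the levels. The disc $|X-X_0|\le\epsilon\alpha/2$ lies in the sector. So the error is negligible, inside the disc by (\ref{level}) and outside it by (\ref{growth}). The new function contains only frequencies up to $B$, and (\ref{bulk}) applies to it. We obtain
\begin{equation}\label{Phi}
\langle F\rangle\simeq\Phi(\kappa)\equiv\sum_np_n\,e^{2\pi i\kappa(a_n-\alpha)}~,\qquad p_n=\int\varphi_n(\alpha+x)\,e^{-\pi x^2}dx~.
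\end{equation}
The function $\Phi$ depends neither on $\beta$ nor on the choice of $g$ in (\ref{marg}). Comparing with (\ref{bulk}), we also have
\begin{equation}\label{Philow}
\Phi(\kappa)\simeq e^{-\pi\kappa^2}\qquad{\rm for}\quad|\kappa|\le(1-\epsilon)\alpha~.
\end{equation}

\medskip\noindent{\it Packets at extremality.}
Let $F_\kappa$ be the packet with $\beta=\alpha$ and
\begin{equation}
g(x,v)=\sqrt T\,e^{-\pi x^2-\pi T(x-v)^2}~,
\end{equation}
which satisfies (\ref{marg}). We evaluate $\langle F_\kappa\rangle$ in two ranges of frequency.

For $|\kappa|\le(1-\epsilon)\alpha$ we use (\ref{E}), where now $E=2\alpha\,{\rm Im}P'$. Because of the twist gap, only four points of the vacuum character survive. They have $P'=iQ/2$, and either $\bar P'=\pm iQ/2$ with $d=1$ or $\bar P'=\pm P_1$ with $d=-1$. Their sum is $\int F_\kappa\,e^{2\pi Qa}\,w(\bar P)\,da\,du$, where
\begin{equation}
w(\bar P)=2\,e^{-2\pi Q\bar P}\,\big[\cosh(2\pi Q\bar P)-\cos(4\pi P_1\bar P)\big]~.
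\end{equation}
This is the known near-extremal density \cite{pqr,gmt}. Since $\bar P=(x-v)/2$, we get
\begin{equation}\label{low}
\langle F_\kappa\rangle\simeq w_T\,e^{-\pi\kappa^2}~,\qquad w_T=\sqrt T\int e^{-\pi Tv^2}w(v/2)\,dv~.
\end{equation}
As $w(0)=0$, we can fix $T$ so large that $w_T<1/2$.

For higher frequencies we use the integrality of the spins in the dual channel. Define $F'$ by $\hat F'(Y)=e^{\pm2\pi iY_1Y_2}\hat F_\kappa(Y)$, where the sign is that of $\kappa$. By (\ref{cross}) we have $\langle F'\rangle=\langle F_\kappa\rangle$. From (\ref{hat}) we see that $F'$ is again a packet with the same $\alpha$ and $\kappa$, but with
\begin{equation}\label{shift}
\beta'=\alpha-|\kappa|~,\qquad\hat g'(Y)=e^{\pm2\pi i(Y_1+iQ)Y_2}\,\hat g(Y)~.
\end{equation}
The two profiles $g'$ are fixed Gaussians. They satisfy (\ref{marg}), since $\hat g'(Y_1,0)=\hat g(Y_1,0)$. Thus the modular transformation carries the extremal packet into the sector whenever
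\begin{equation}\label{range}
(1-\theta+\epsilon)\,\alpha\le|\kappa|\le(1+\theta-\epsilon)\,\alpha~.
\end{equation}
In this range (\ref{Phi}) gives $\langle F_\kappa\rangle\simeq\Phi(\kappa)$, and $e^{-\pi\kappa^2}$ is negligible.

The two ranges meet because $2\epsilon\le\theta$. Combining them by means of (\ref{Philow}), we obtain
\begin{equation}\label{key}
\langle F_\kappa\rangle\simeq\Phi(\kappa)-(1-w_T)\,e^{-\pi\kappa^2}\qquad{\rm for~all}\quad|\kappa|\le(1+\theta-\epsilon)\,\alpha~.
\end{equation}

\medskip\noindent{\it Positivity.}
For real $a$ put
\begin{equation}
f(a)=|\varphi_m(a)|^2\,\sin^2\big(\pi\epsilon\alpha(a-\alpha)\big)\ge0~.
\end{equation}
This function vanishes on all the levels under consideration. It is a superposition, of bounded total weight, of waves with $|\kappa|\le2B+\epsilon\alpha=(1+\theta-\epsilon)\alpha$, and this also defines it for complex $a$. From $\varphi_m(\alpha)=1$ and $|\varphi_m'|\le C\alpha$ we have $\int f(\alpha+x)e^{-\pi x^2}dx\ge t/\alpha$. When we superpose (\ref{key}), the term $\Phi$ gives $\sum_np_nf(a_n)=0$. So for large $\alpha$,
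\begin{equation}\label{neg}
\big\langle e^{-2\pi Qa}f(a)\,g(X-X_0)\big\rangle\le-\frac t\alpha~.
\end{equation}

On the left-hand side, the black holes contribute non-negative terms. The vacuum character and the primaries with two imaginary momenta give finitely many terms, which are negligible. The remaining points belong to subthreshold primaries with one imaginary momentum. By the twist gap they have $|{\rm Im}\,a|\le Q/2-t$, so that
\begin{equation}
|f(a)|\le C\,e^{4\pi\alpha|{\rm Im}\,a|}\le C\,e^{2\pi Q\alpha-4\pi t\alpha}~.
\end{equation}
The sum of $|e^{-2\pi Qa}g|$ over these points is at most $e^{-2\pi Q\alpha+o(\alpha)}$, because the spectrum is nearly pure. Hence they are negligible too, which contradicts (\ref{neg}).

Therefore (\ref{sep}) is impossible, and we find that {\it in a nearly pure spectrum every level sequence satisfies}
\begin{equation}\label{res2}
\liminf_{n\to\infty}\;a_n(a_{n+1}-a_n)\le\frac1{1+\theta}~.
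\end{equation}

\section{Area spectrum of the rotating BTZ black hole with the largest spacing}

Finally we show that the constant in (\ref{res2}) cannot be improved. Fix $c>1$ and $\lambda>1+\theta$, and put $a_n=\sqrt{2n/\lambda}$. We will place the black holes of the sector on these levels. A measure $\mu_j$ on $a\ge\sqrt{|j|}$, given for each spin $j$, will stand for the terms of (\ref{Z}) with $u=j/a$ and multiplicity $d\mu_j(a)$. Densities are taken with respect to $da$.

\medskip\noindent{\it Modular completion of one term.}
Let $X'=(a',u')\in\mathbb C^2$ with $a'u'=j'\in\mathbb Z$. From the corresponding term of (\ref{Z}) we subtract the measure of density one on $[\sqrt{|j'|},\sqrt{|j'|}+1]$ at spin $j'$. The difference is $O(y^{3/2})$ as $y\to0$, so its Poincar\'e series converges absolutely. The spectrum of such a series is known \cite{km}, and we recall the calculation. By a Gaussian integral, the image of the term $X'$ under the modular matrix with lower row $(s,k)$, $s\ge1$, is
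\begin{eqnarray}
\frac{2\sqrt y}s\int_{a>|u|}da\,du\;e^{2\pi i(kau+k^*j')/s}\,e^{-\pi y(a^2+u^2)+2\pi i\tau_1au}\;\Xi_s~,\nonumber\\
\Xi_s=\cos\frac{2\pi(aa'+uu')}s+\cos\frac{2\pi(au'+ua')}s~,
\end{eqnarray}
where $kk^*\equiv1$ mod $s$. Since the two parts of the seed have equal mass, we may replace $\Xi_s$ by $\Xi_s-2$ in both. Poisson summation over $k\to k+s$ restricts $au$ to integers, and gives the density
\begin{equation}\label{K}
K_j(a;X')=\frac2a\sum_{s\ge1}\frac{{\rm Kl}(j,j';s)}s\,(\Xi_s-2)~.
\end{equation}
The Kloosterman sums are real, and we need only $|{\rm Kl}(j,j';s)|\le s$ and ${\rm Kl}(j,j';1)=1$.

Thus there is a modular invariant function which consists of the single term $X'$ and a density $H_j(a;X')$. This density is $K_j$, minus the subtracted measure and its images. From $|\cos z-1|\le|z|^2e^{|{\rm Im}z|}$ we get
\begin{equation}\label{H1}
|H_j(a;X')|\le C\,(1+a)(1+|X'|)^2\,e^{2\pi a(|{\rm Im}a'|+|{\rm Im}u'|)}~.
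\end{equation}
If $X'$ is a black hole and $a'$ varies at fixed $j'$, the argument $z$ of either cosine obeys $|z|\le4\pi aa'/s$, $|\partial_{a'}z|\le4\pi a/s$ and $|\partial_{a'}^2z|\le4\pi a/(a's)$. Hence
\begin{equation}\label{H2}
|\partial_{a'}^2H_j(a;X')|\le C\,a~,
\end{equation}
uniformly in $j$ and $X'$.

\medskip\noindent{\it The vacuum.}
We complete the four terms of the vacuum character in this way. The terms with $s=1$ in (\ref{K}) add up to
\begin{equation}
\rho_C=\frac4a\,\big[\cosh2\pi QP-\cos4\pi P_1P\big]\big[\cosh2\pi Q\bar P-\cos4\pi P_1\bar P\big]\ge0~,
\end{equation}
and the rest of the density is $O((1+a)e^{\pi Qa})$. Choose
\begin{equation}\label{param}
\theta<\theta_1<\theta_2<\min(1,\lambda-1)~,\qquad\frac Q\lambda<\delta<\frac Q{1+\theta_2}~.
\end{equation}
The choice of $\delta$ is possible precisely because $\lambda>1+\theta_2$. For $a\ge1$ and $|u|\le\theta_2a$ we have $\rho_C=e^{2\pi Qa}/a+O(e^{2\pi Q''a})$ with some $Q''<Q$.

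\medskip\noindent{\it The levels.}
Let $\sigma_j$ be the smallest number, not less than $\max(1,\sqrt{|j|/\theta_2})$, for which $\lambda\sigma_j^2/2$ is a half-odd integer. We define
\begin{equation}
W_j(z)=\frac{e^{2\pi Qz}}z\int_{-\theta_1z}^{\theta_1z}e^{-\pi(j/z-v)^2}dv~.
\end{equation}
For real $z=a$ the integral lies between $0$ and $1$, and in the sector it is $1-O(e^{-ta^2})$. On $a\ge\sigma_j$ we remove the density $W_j$, and we put instead the positive mass $W_j(a_n)/(\lambda a_n)$ at each level. By the residue theorem, the change in the integral of $\phi(z)=e^{-\pi y(z^2+j^2/z^2)}$ is
\begin{equation}\label{AP}
\sum_{a_n>\sigma_j}\frac{W_j(a_n)\phi(a_n)}{\lambda a_n}-\int_{\sigma_j}^\infty W_j\phi\,da=\sum_\pm\int_{\Gamma_j^\pm}\frac{W_j(z)\,\phi(z)\,dz}{e^{\mp i\pi\lambda z^2}-1}~.
\end{equation}
The contour $\Gamma_j^\pm$ runs vertically from $\sigma_j$ to $\sigma_j\pm i\delta$, and then horizontally to the right. So the change is a superposition of terms with complex $X'=(z,j/z)$, and we can complete each of them.

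On the contours $|{\rm Im}\,z|\le\delta$ and $|{\rm Im}(j/z)|\le\theta_2\delta$, and consequently $|W_j|\le Ce^{2\pi Q{\rm Re}z}$. On the horizontal parts the denominator has modulus at least $t\,e^{2\pi\lambda\delta{\rm Re}z}$, which grows faster because $\lambda\delta>Q$. On the vertical parts, $z=\sigma_j\pm iv$, its modulus is $|1+e^{i\pi\lambda v^2+2\pi\lambda\sigma_jv}|\ge t$. There $W_j=O(e^{-t\sigma_j^2})$, since $|{\rm Re}(j/z)|=\theta_2\sigma_j+O(1)$ and $\theta_2>\theta_1$.

The weight of the superposition, multiplied by $(1+|X'|)^2$, therefore has total variation $O(e^{-t\sigma_j})$, which is summable over $j$. By (\ref{H1}), modular invariance is restored by adding a density
\begin{equation}
O\big((1+a)\,e^{2\pi(1+\theta_2)\delta a}\big)~.
\end{equation}
It is real because the two contours are conjugate.

Choose $Q'<Q$ larger than $Q/2$, $Q''$ and $(1+\theta_2)\delta$, and put
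\begin{equation}
\rho_*(a)=\frac{e^{2\pi Q'a}}{1+a}~.
\end{equation}
We now have a modular invariant function made of the vacuum, positive masses on the levels, and a density. The density is at least $-C\rho_*$ everywhere, and it is $O(\rho_*)$ in the sector.

\medskip\noindent{\it A positive density.}
Negative densities can be removed by adding light states \cite{bcm}. We take the Poincar\'e series of the term $(iQ',0)$ minus the term $(0,0)$. By (\ref{K}) its density is
\begin{equation}
\frac2a\sum_{k\ge1}\frac{(2\pi Q')^{2k}(a^{2k}+u^{2k})}{(2k)!}\,\sum_{s\ge1}\frac{{\rm Kl}(j,0;s)}{s^{2k+1}}~,
\end{equation}
where the last sum lies between $2-\zeta(2)>0$ and $\zeta(2)$. We add two more modular invariants. One is the constant $1$, which has density $2$ at spin zero. The other is the sum (\ref{Z}) over all $(a,u)\in\mathbb Z^2$ with $d=1$, which belongs to the self-dual free boson and cancels the negative term at $(0,0)$.

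The result consists of one scalar with $h=\bar h=(Q^2-Q'^2)/4>0$, a list of black holes of which $O(R^2)$ have $a\le R$, and a density between $t\rho_*$ and $C\rho_*$. We add $N$ copies of it, with $N$ a large integer. Apart from the vacuum and these discrete states, we then have a positive measure $\mu^0$. It is made of the masses on the levels and a density $\rho^0\ge(tN-C)\rho_*$, and $\rho^0=O(\rho_*)$ in the sector.

\medskip\noindent{\it Integer multiplicities.}
The last step is the method of Hellerman and Xu \cite{hx}, who replace cells of unit mass by their barycenters and solve for the correction with Schauder's theorem. We give the argument in full, since our measure also contains atoms.

Let $f=(f_j)$ be any real density with $|f_j|\le\rho_*$. At spin $j$, let $\xi_j(v)$, $v\ge0$, be the generalized inverse of the cumulative mass of $\mu^0_j+f_j\,da$. The cell $i=0,1,\ldots$ is the part $i\le v\le i+1$ of the mass, and it is supported in $I=[\xi_j(i),\xi_j(i+1)]$. We replace it by one primary at $\int_i^{i+1}\xi_j(v)\,dv$. The difference $e$ between the primary and the cell has zero mass and zero first moment. By Taylor's theorem and (\ref{H2}), its completion adds a density of modulus at most $Ca|I|^2$. The Cauchy-Schwarz inequality gives
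\begin{equation}
|I|^2\le\int_I(\rho^0+f)\,\int_I\frac1{\rho^0+f}\le\frac CN\int_I\frac1{\rho_*}~.
\end{equation}
Let ${\cal T}f$ be the sum of the added densities over all cells. Then
\begin{equation}\label{T}
|{\cal T}f|\le\frac{Ca}N\,\sum_j\int_{\sqrt{|j|}}^\infty\frac{da'}{\rho_*(a')}\le\rho_*(a)
\end{equation}
once $N$ is large, because the sum converges and $C$ is independent of $N$.

After division by $\rho_*$, the allowed $f$ form the unit ball of $L^\infty$. This is convex, compact and metrizable in the weak-$*$ topology. If a sequence of $f$'s converges in this topology, the cumulative masses converge. They are strictly increasing, so the functions $\xi_j$ converge, and so does the contribution of each cell to ${\cal T}f$. The cells with large $i+|j|$ lie at large $a'$, uniformly in $f$, so their total contribution is uniformly small by (\ref{T}). Thus ${\cal T}f$ converges pointwise and under the bound $\rho_*$, which shows that ${\cal T}$ is continuous. By the Schauder-Tychonoff theorem there is an $f$ with ${\cal T}f=f$.

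For this $f$ we add the completions of all the differences $e$ to our modular invariant function. The sum converges for every $y>0$, since all masses grow at most exponentially in $a$. The measure $\mu^0$ becomes
\begin{equation}
\mu^0+{\cal T}f+\sum e=(\mu^0+f)+\sum e~,
\end{equation}
which is exactly the list of primaries at the barycenters. So we have obtained a spectrum. Its only subthreshold primaries are the vacuum and the $N$ scalars, and hence it is nearly pure.

It remains to count the states off the levels. A cell which lies within one atom produces a primary exactly on that level, and each atom gives less than two units of mass to the other cells. At spin $j$, the number of off-level barycenters with $\sqrt{|j|/\theta}\le a\le R$ is therefore at most the mass of $\rho^0+f$ in this interval, plus two for each level, plus two for the ends. Summing over $|j|\le\theta R^2$ and including the free boson states, we get $O(R^2e^{2\pi Q'R})$. This proves (\ref{level}).

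Therefore we find that {\it for every $c>1$, $0<\theta<1$ and $\lambda>1+\theta$ there is a nearly pure spectrum with the level sequence}
\begin{equation}\label{res3}
a_n=\sqrt{\frac{2n}\lambda}~,\qquad\lim_{n\to\infty}a_n(a_{n+1}-a_n)=\frac1\lambda~.
\end{equation}
Together with (\ref{res2}) this establishes (\ref{main}). Taking $\theta$ small, we see that the constant in (\ref{res1}) is also the best one which holds for all sectors.

\section{Conclusion}

We studied the area spectra of the rotating BTZ black hole by identifying its states with Virasoro primaries and imposing unitarity and modular invariance. In every such theory with $c>1$ the outer and inner areas become uniformly distributed. So the equally spaced spectra (\ref{kn}) are not realized at large quantum numbers, with the spacing $\pi\hbar$ or with any other.

For nearly pure spectra we obtained the optimal law. The black holes with $r_-\le\theta r_+$ can be concentrated on the levels
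\begin{equation}
A_{out}=2\pi\sqrt{\frac{\hbar\,l\,n}\lambda}
\end{equation}
for every $\lambda>1+\theta$, and for no $\lambda<1+\theta$. On these levels it is $r_+^2$, rather than $r_+$, which is equally spaced. The spacing depends on the cosmological constant and decreases with the size of the black hole. On each level the integer spin makes the inner area equally spaced, with $\triangle A_{in}=\pi\hbar l/r_+$. The obstruction to a larger outer spacing is the vanishing of the density of states at extremality, which the transformation (\ref{shift}) carries to black holes far from extremality.

For the most rapidly rotating black hole of the sector, (\ref{main}) can be written as
\begin{equation}
\triangle A_{out}=\frac{\pi\hbar\,l}{r_++r_-}=\frac{2\pi\hbar}{l\,\omega_{Rc}}~.
\end{equation}
Thus the transition frequency of \cite{kn} reappears in the limiting spacing. This is an identity between the two formulas, as quasinormal modes played no part in our derivation.

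The spectra of section 5 satisfy the torus constraints exactly, but we do not claim that they belong to complete CFTs. They also leave an exponentially small fraction of the sector off the levels. We have not decided the endpoint $\lambda=1+\theta$, nor whether (\ref{res2}) survives with exponentially many subthreshold states. It will be interesting to find the corresponding law at large $c$ with $r_+/l$ fixed, since our asymptotic bounds do not exclude equal spacing for black holes smaller than the AdS radius.

\end{document}
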